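\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\W{\overline W}
\DeclareMathOperator{\Hom}{Hom}
\newcommand*{\simi}[1]{\overset{#1}{\sim}}
\newcommand*{\cng}[1]{\overset{#1}{\equiv}}
\newcommand*{\head}[1]{\subsubsection*{#1}}
\newenvironment{claim}[1][]{\begin{trivlist}\item[\hskip\labelsep{\bf #1}]\it}{\end{trivlist}}
\newenvironment{demo}[1][Proof.]{\begin{trivlist}\item[\hskip\labelsep{\it #1}]}{\end{trivlist}}

\begin{document}

\title{\large\bf Homotopy similarity of maps.\\ Order, degree, and the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For any compact $X$ and connected $Y$, we describe $r$-similarity and the invariants of order at most $r$ on $[X,Y]$ in terms of the loop group of $Y$. Maps that agree modulo the $(r+1)$th term of its lower central series are $r$-similar. Conversely, $2^{r-1}$-similar maps agree modulo this term, and the number $2^{r-1}$ is the least possible.
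\end{abstract}


\head{\S~1. Introduction}

Let $X$ and $Y$ be based cellular spaces, $X$ compact, $Y$ connected. For a set $E$, let $\<E\>$ be the free abelian group with basis $E$. Following Podkorytov \cite{sim}, we call an element $\sum_iu_ia_i$ of $\<Y^X\>$ an {\it ensemble}. We call it {\it $r$-null\/} if it restricts to zero in $\<Y^T\>$ whenever $T\subseteq X$ consists of the basepoint and at most $r$ other points. Maps $a$ and $b$ are {\it $r$-similar}, $a\simi rb$, if
$$
b-\sum_iu_ia_i
$$
is $r$-null for some integers $u_i$ and some maps $a_i$ homotopic to $a$. This is an equivalence on $[X,Y]$ \cite[Theorems 5.2 and 8.1]{sim}. A function $f$ from $[X,Y]$ to an abelian group has {\it order\/} at most $r$ if $\sum_iu_if([a_i])=0$ for all $r$-null ensembles.

We determine both notions for all $X$ and $Y$. Model $X$ by a finite simplicial set, and let $G$ be a free simplicial group whose classifying space $\W G$ is homotopy equivalent to $Y$. Put
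$$
C=\prod_xG_{\dim x-1},
$$
where $x$ runs over the nondegenerate simplices of $X$ of positive dimension. Let $I$ be the augmentation ideal of the group ring $\<C\>$. The twisting functions form a subset $Z\subseteq C$, a gauge group $\Theta$ acts on $C$, and $[X,Y]=Z/\Theta$.

Our first main result (Theorem~6.1) says that $r$-null ensembles and elements of $\<Z\>\cap I^{r+1}$ give the same relations between homotopy classes. Thus the order of an invariant equals its degree as a function on $Z$ (Corollary~6.2). Two classes are $r$-similar exactly when they generate the same $\Theta$-submodule of $\<C\>/I^{r+1}$ (Corollary~6.3). In particular, $r$-similarity is decidable for finite complexes, whatever their fundamental groups (Corollary~6.4).

Let $\gamma_mG$ be the lower central series. Call maps $a$ and $b$ {\it $r$-congruent}, $a\cng rb$, if they become homotopic in $\W(G/\gamma_{r+1}G)$. A map is $r$-congruent to the constant map exactly when it lifts to $\W\gamma_{r+1}G$. The conjecture of \cite[\S~1]{sim} is that this is equivalent to being $r$-similar to the constant map. Our second main result (Theorem~8.1) is the pair of implications
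$$
a\simi{2^{r-1}}b
\quad\Rightarrow\quad
a\cng rb
\quad\Rightarrow\quad
a\simi rb,
\qquad r\ge1.
$$
The first one is sharp at both ends, for every $r$. Its hypothesis cannot be weakened to $(2^{r-1}-1)$-similarity (Theorem~10.1). Its conclusion cannot be strengthened to $(r+1)$-congruence, even when $X$ is a torus and $a$ is constant (Theorem~11.2). So the conjecture becomes true after an exponential change of the index, and such a change is necessary. For simply connected $Y$, it follows that $r$-similarity is homotopy once $r$ exceeds a number depending only on $\dim X$ (Corollary~8.2).

The closest earlier results are Podkorytov's. He described the invariants of order $1$ \cite{str} and the invariants of any order in the stable range \cite{sta}. For $X=S^1$, he proved that order equals degree and that $r$-similarity is $r$-congruence \cite{cir}. He also showed that finite-order invariants separate maps to nilpotent spaces of finite type \cite{uns}, and studied a stronger form of similarity \cite{stro}.

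The local corrections in \S~5 are related in spirit to those of \cite[Lemma~7.1]{sim}. Lemma~7.1 below is an integral version, with a degree bound, of the Kostant--Rosenlicht theorem that unipotent orbits are closed \cite{Ros}. A similar elimination procedure is applied to subgroups of nilpotent groups in \cite[\S~8]{cir}.


\head{\S~2. Preliminaries}

Spaces, maps, and homotopies are based. We do not distinguish a simplicial set from its realization. Composition with a map on either side preserves $r$-null ensembles, so $X$ and $Y$ may be replaced by homotopy equivalent spaces. We use two results of \cite{sim}.

\begin{itemize}
\item[(A)] \cite[Corollary~6.2]{sim} The maps of an $r$-null ensemble can be changed within their homotopy classes so that, for some open cover of $X$, the ensemble vanishes on every union of at most $r$ members of the cover.
\item[(B)] \cite[Theorem~7.3]{sim} Suppose that $\sum_jv_jb_j-\sum_iu_ia_i$ is $r$-null, the $a_i$ are homotopic to $a$, the $b_j$ are homotopic to $b$, and $\sum_iu_i=\sum_jv_j=1$. Then $a\simi rb$.
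\end{itemize}

Filtrations are decreasing and start at level $0$. Tensor products are filtered in the usual way. A homomorphism is {\it filtered\/} if it preserves each level. The group ring $\<\Phi\>$ of a group $\Phi$ is filtered by the powers of its augmentation ideal $I(\Phi)$. We have $\<\Phi\times\Phi'\>=\<\Phi\>\otimes\<\Phi'\>$ as filtered groups. Homomorphisms, inversion, and multiplication induce filtered maps.

Let $\Phi$ be free. Then $I(\Phi)$ is a free $\<\Phi\>$-module, the groups $I(\Phi)^m/I(\Phi)^{m+1}$ are free abelian, $\Phi\cap(1+I(\Phi)^m)=\gamma_m\Phi$, and the quotients $\gamma_m\Phi/\gamma_{m+1}\Phi$ form the free Lie ring on the abelianization (Magnus and Witt).

We follow \cite{May} for simplicial notions. A {\it free\/} simplicial group has bases that are closed under degeneracies. If $G$ is free, any map $\W G\to\W G'$ is induced, up to homotopy, by a homomorphism. Any two free models of $Y$ are therefore homotopy equivalent as simplicial groups.

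A twisting function $\tau:X_n\to G_{n-1}$, $n\ge1$, is the same as a simplicial map $X\to\W G$. It is determined by its values on nondegenerate simplices. This gives the subset $Z=Z(X)$ of $C=C(X)$. Let $[\tau]\in[X,Y]$ be the class of $\tau$.

Let $\Theta$ be the group of functions $\theta:X_n\to G_n$, $n\ge0$, that commute with the degeneracies and with the faces $d_i$, $i>0$, and send the basepoint to $1$. It acts on $C$ by
\begin{equation}\label{gauge}
(\theta\cdot\tau)(x)=\theta(d_0x)\,\tau(x)\,(d_0\theta(x))^{-1}.
\end{equation}
By the classification of principal bundles \cite[\S\S~20, 21]{May}, $\tau\mapsto[\tau]$ induces a bijection $Z/\Theta\to[X,Y]$.

\begin{claim}[2.1. Lemma.]
Let $H$ be a free simplicial group with finitely many nondegenerate generators $y$, so that
$$
\Hom(H,G)\subseteq C_H=\prod_yG_{\dim y}.
$$
Let $\omega$ be a twisting function on $X$ with values in $H$. Then the function $\Hom(H,G)\to Z$, $\phi\mapsto\phi\circ\omega$, extends to a function $C_H\to C$ that induces a filtered map of group rings.
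\end{claim}

\begin{demo}
Each $\omega(x)$ is a word in degeneracies of the generators. These words define the extension.\qed
\end{demo}

Let $X'$ be another finite model of $X$. Collapse its vertices to a point and let $H$ be the loop group of the result. Then $\Hom(H,G)=Z(X')$ and $C_H=C(X')$. Since $\W H$ is a Kan complex, the composition $X\simeq X'\to\W H$ is represented by some $\omega$. We get a function $Z(X')\to Z(X)$ that preserves homotopy classes and the filtration. A change of the model $G$ gives such a function too. We call both operations a {\it change of model}.


\head{\S~3. From ensembles to twisting functions}

\begin{claim}[3.1. Lemma.]
Let $\sum_iu_ia_i$ be an $r$-null ensemble. Then, for a suitable model of $X$, there are $\tau_i\in Z$ with $[\tau_i]=[a_i]$ such that the element $\sum_iu_i\tau_i$ projects to zero in
$$
\Big\<\prod_{x\in J}G_{\dim x-1}\Big\>
$$
for every set $J$ of at most $r$ simplices. This element lies in $I^{r+1}$.
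\end{claim}

\begin{demo}
Take $X$ to be a polyhedron and apply (A). Choose an ordered triangulation each of whose simplices lies in a member of the cover. The maps $a_i$ give simplicial maps from $X$ to the singular complex of $Y$. Compose them with a weak equivalence from this complex to $\W G$, and let $\tau_i$ be the resulting twisting functions. The value $\tau_i(x)$ depends only on $a_i|_x$. This proves the first assertion.

We have
$$
\<C\>=\bigoplus_J\ \bigotimes_{x\in J}I(G_{\dim x-1}),
$$
where $J$ runs over all sets of factors of $C$. The $J$th component of an element depends only on its projection to these factors. So the components with $|J|\le r$ vanish, and the others lie in $I^{r+1}$.\qed
\end{demo}


\head{\S~4. The filtered universal bundle}

In this section and the next, $Y=K$ is a Kan complex with one vertex, $G$ is its loop group, and $\kappa$ is the universal twisting function on $K$. The twisted product $P=G\times_\kappa K$ has
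$$
d_0(h,y)=(\kappa(y)\,d_0h,\ d_0y).
$$
It is a contractible Kan complex \cite[\S~26]{May}. The group $G$ acts on it freely by $g\cdot(h,y)=(hg^{-1},y)$.

Put $Q=\<P\>$. Let $Q^1$ be the kernel of the augmentation $\epsilon:Q\to\Z$, and put
$$
Q^0=Q,\qquad Q^m=I(G)^{m-1}Q^1,\quad m\ge1.
$$
The faces, the degeneracies, and the action $\<G_n\>\otimes Q_n\to Q_n$ are filtered. So is the diagonal $Q_n\to Q_n\otimes Q_n$: it preserves level $1$, and the operators $g\otimes g-1$ raise the level by one. The projection $Q\to\<K\>$ annihilates $Q^2$.

Put $\partial=(d_0,\dotsc,d_n):Q_n\to(Q_{n-1})^{\oplus(n+1)}$ for $n>0$. For $n=0$, put $\partial=\epsilon$ and give $\Z$ the filtration that vanishes at level $1$.

\begin{claim}[4.1. Lemma.]
The groups $Q_n^m/Q_n^{m+1}$ are free abelian. Given $r$ and $n$, there is an endomorphism $\Pi$ of $Q_n$ such that
\begin{itemize}
\item[\rm(a)] $\partial\Pi=0$;
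\item[\rm(b)] if $\partial q$ lies at level $m\le r+1$, then $q-\Pi q\in Q_n^m$.
\end{itemize}
In particular, $\Pi$ preserves the levels $m\le r+1$.
\end{claim}

\begin{demo}
The $\<G_n\>$-module $Q_n^1$ is a sum of $I(G_n)$ and copies of $\<G_n\>$, so it is free. This gives the first assertion and the equality
$$
Q^m=I(G)^{m-1}\otimes_{\<G\>}Q^1,\qquad m\ge1.
$$
It also shows that the bar construction with the terms $I(G)^{m-1}\otimes\<G\>^{\otimes s}\otimes Q^1$ resolves $Q^m$ in each dimension. The simplicial free abelian group $Q^1$ is contractible because $P$ is. Hence so are all these terms, and so is $Q^m$.

Thus, if $\partial q$ lies at level $m$, then $\partial q=\partial q'$ for some $q'\in Q_n^m$. Give $\partial Q_n$ the induced filtration. Its levels and their successive quotients are subgroups of free abelian groups, hence free. So $\partial:Q_n\to\partial Q_n$ has an additive section $\psi$ preserving the levels $m\le r+1$. Put $\Pi=1-\psi\partial$.\qed
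\end{demo}


\head{\S~5. From twisting functions to ensembles}

Here $X$ is a finite simplicial complex with totally ordered vertices.

\begin{claim}[5.1. Lemma.]
Let $B=\sum_\tau v_\tau\tau\in\<Z\>\cap I^{r+1}$. Then there is an $r$-null ensemble $\sum_\tau A_\tau$ such that $A_\tau$ consists of maps of the class $[\tau]$ and has the sum of coefficients $v_\tau$. Here $\tau$ runs over the twisting functions that occur in $B$.
\end{claim}

\begin{demo}
A {\it refinement\/} is an order-preserving simplicial map $\lambda:X'\to X$ of finite complexes that is a homotopy equivalence. A {\it $\tau$-section\/} over $X'$ is a based section of the twisted product $P\times_{\tau\lambda}X'\to X'$. It assigns an element $s(\sigma)\in P_n$ to each $n$-simplex $\sigma$, in such a way that
$$
s(d_0\sigma)=\tau(\lambda\sigma)\cdot d_0s(\sigma),
\qquad
s(d_i\sigma)=d_is(\sigma),\quad i>0.
$$
The fibre is a contractible Kan complex, so sections over subcomplexes extend. Write $s(\sigma)=(\theta(\sigma),f(\sigma))$. Then $f:X'\to K$ is a simplicial map and $\kappa f=\theta\cdot(\tau\lambda)$, by \eqref{gauge}. So $f$ has the class $[\tau]$.

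A {\it system\/} is a formal sum $\mathcal A=\sum_lw_l(\tau_l,s_l)$, where $\tau_l$ occurs in $B$, $s_l$ is a $\tau_l$-section, and $\sum_lw_l\tau_l=B$. Its {\it marginal\/} at a tuple of simplices $(\sigma_1,\dotsc,\sigma_j)$ of dimensions $n_1,\dotsc,n_j$ is
$$
\sum_lw_l\ \tau_l\otimes s_l(\sigma_1)\otimes\dotsb\otimes s_l(\sigma_j)
\ \in\ \<C\>\otimes Q_{n_1}\otimes\dotsb\otimes Q_{n_j}.
$$
Call the tuple {\it good\/} if its marginal lies at level $r+1$.

Suppose that all $r$-tuples are good. Apply the augmentation to the first factor and the projections $Q\to\<K\>$ to the other $r$ factors. This annihilates level $r+1$. So the ensemble $\sum_lw_lf_l$ vanishes on any $r$ simplices, and the lemma follows.

We construct, by induction on $j$, a system for which all $j$-tuples are good. For $j=0$, any system will do. Suppose that all $(j-1)$-tuples are good for a system over $X'$. We will use that, for a homomorphism $h:C\to G_n$, the operators
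\begin{equation}\label{twist}
\tau\otimes p\mapsto\tau\otimes h(\tau)^{\pm1}\cdot p
\end{equation}
on $\<C\>\otimes Q_n$ are filtered. Indeed, they are composed of the diagonal of $\<C\>$, the map $h$, inversion, and the action.

\smallskip\noindent{\it Step 1: subdivision.}
Take a fine subdivision $X''$ of $X'$. Send each vertex of $X''$ to a vertex of $X'$ at which its barycentric coordinate is greatest. This defines a simplicial approximation $\lambda'$ of the identity. Order the vertices of $X''$ so that $\lambda'$ preserves the order. The greatest coordinate is at least $1/(\dim X'+1)$. So, if the subdivision is fine enough,
\begin{itemize}
\item[(i)] two simplices that meet a common simplex are sent into one simplex;
\item[(ii)] a simplex containing the basepoint is sent to the basepoint.
\end{itemize}

Pull the system back to $X''$. Call a $j$-tuple {\it separated\/} if no two of its simplices are sent into one simplex and none is sent to the basepoint. Enlarging the simplices of a separated tuple gives a separated tuple.

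The marginal at a $(j-1)$-tuple or at a non-separated $j$-tuple is obtained from a marginal at a $(j-1)$-tuple of $X'$. The operations needed are faces, degeneracies, the diagonal, the operators \eqref{twist}, and insertion of a constant factor. All of them are filtered. So these tuples are good.

\smallskip\noindent{\it Step 2: correction.}
Let $(\sigma_1,\dotsc,\sigma_j)$ be a bad tuple of the least total dimension. It is separated. Let $\mu$ be its marginal. Let $\partial_i$ and $\Pi_i$ be the operators of Lemma~4.1 acting on the factor $Q_{n_i}$. Put
$$
\nu=\Pi_1\dotsm\Pi_j\,\mu .
$$
Up to an operator \eqref{twist}, each component of $\partial_i\mu$ is the marginal at a shorter tuple or at a tuple of smaller total dimension. So it lies at level $r+1$. In all the other factors, choose bases adapted to the levels $m\le r+1$, and apply Lemma~4.1(b) to each coefficient of $\mu$. We see that $\mu-\Pi_i\mu$ lies at level $r+1$. Hence so does $\mu-\nu$. By Lemma~4.1(a), $\partial_i\nu=0$ for all $i$.

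By (i), any simplex $\rho$ meets at most one of the $\sigma_i$, and it does so in a single face. By (ii), no $\sigma_i$ contains the basepoint. Given $\tau$ and elements $p_i\in P_{n_i}$, choose a $\tau$-section $s_{\tau,p}$ with $s_{\tau,p}(\sigma_i)=p_i$. We can do this so that $s_{\tau,p}(\rho)$ depends only on $\tau$ and on the section that the $p_i$ determine over $\rho\cap(\sigma_1\cup\dotsb\cup\sigma_j)$. Indeed, proceed by induction on $\dim\rho$, choosing one filling for each value of these data.

Write $\nu=\sum w\,\tau\otimes p_1\otimes\dotsb\otimes p_j$ and put
$$
\mathcal N=\sum w\,(\tau,s_{\tau,p}).
$$
Consider the marginal of $\mathcal N$ at a tuple of at most $j$ simplices. If these simplices miss some $\sigma_i$, the marginal vanishes, since the augmentation in the $i$th factor annihilates $\nu$. Otherwise there are exactly $j$ of them, and they can be numbered so that $\rho_i$ meets $\sigma_i$ only. If $\rho_i\not\supseteq\sigma_i$ for some $i$, then the summands depend on $p_i$ only through one of its faces. Since $\partial_i\nu=0$, the marginal vanishes again.

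Thus $\mathcal A-\mathcal N$ is a system for which our tuple is good. Up to order, the only other tuples of length at most $j$ whose marginals have changed are separated and have greater total dimension. After finitely many such corrections, all $j$-tuples are good.\qed
\end{demo}


\head{\S~6. Order equals degree}

We return to arbitrary models $X$ and $G$.

\begin{claim}[6.1. Theorem.]
Let $S\subseteq[X,Y]$ and $\alpha\in\<S\>$. The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\alpha=\sum_iu_i[a_i]$, where $[a_i]\in S$ and $\sum_iu_ia_i$ is $r$-null;
\item[\rm(b)] $\alpha=\sum_jv_j[\tau_j]$, where $[\tau_j]\in S$ and $\sum_jv_j\tau_j\in I^{r+1}$.
\end{itemize}
\end{claim}

\begin{demo}
Condition (b) is preserved by a change of model. Apply Lemmas 3.1 and 5.1.\qed
\end{demo}

Taking $S=[X,Y]$, we get the description of finite-order invariants.

\begin{claim}[6.2. Corollary.]
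An invariant $f$ has order at most $r$ if and only if the homomorphism on $\<Z\>$ given by $\tau\mapsto f([\tau])$ vanishes on $\<Z\>\cap I^{r+1}$.\qed
\end{claim}

By \eqref{gauge}, $\Theta$ acts on $C$ by left and right translations. So it acts on $\<C\>/I^{r+1}$.

\begin{claim}[6.3. Corollary.]
For $\tau,\tau'\in Z$, we have $[\tau]\simi r[\tau']$ if and only if $\tau'$ lies in the $\Theta$-submodule of $\<C\>/I^{r+1}$ generated by $\tau$.
\end{claim}

\begin{demo}
Suppose that the classes are similar. By Lemma~3.1 and a change of model, some representative of $[\tau']$ lies in the submodule. Hence so does its whole orbit.

Conversely, let $\tau'-\sum_iu_i\,\theta_i\cdot\tau\in I^{r+1}$. Then $\sum_iu_i=1$. We may assume $[\tau]\ne[\tau']$. Apply Theorem~6.1 to $S=\{[\tau],[\tau']\}$ and $\alpha=[\tau']-[\tau]$, and then use (B).\qed
\end{demo}

\begin{claim}[6.4. Corollary.]
There is an algorithm that takes a number $r$, finite simplicial sets $X$ and $Y$, the latter with one vertex, and two simplicial maps $X\to Y$, and decides whether the maps are $r$-similar.
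\end{claim}

\begin{demo}
Let $G$ be the loop group of $Y$. Then $\<C\>/I^{r+1}$ is an explicit free abelian group of finite rank. The group $\Theta$ acts on it through the analogous group $\overline\Theta$ built from $G/\gamma_{r+1}G$. The map $\Theta\to\overline\Theta$ is onto: lift simplex by simplex, using that $G\to G/\gamma_{r+1}G$ is a Kan fibration.

The group $\overline\Theta$ is the equalizer of two explicit homomorphisms between finitely generated nilpotent groups. So we can compute generators for it \cite{BCRS}. Starting from $\tau$, apply these generators and their inverses until the span stops growing. Then use Corollary~6.3.\qed
\end{demo}


\head{\S~7. Orbits of unipotent groups}

Fix $r\ge1$. Let $V=V_0\supseteq\dotsb\supseteq V_{r+1}=0$ be abelian groups with free quotients $V_j/V_{j+1}$. Let a group $\Theta$ act linearly on $V$, preserving the $V_j$ and acting trivially on these quotients.

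\begin{claim}[7.1. Lemma.]
Let $a,b\in V$. Suppose that, for some $a_i\in\Theta a$ and $u_i\in\Z$,
\begin{equation}\label{mom}
b^{\otimes s}=\sum_iu_ia_i^{\otimes s},\qquad 0\le s\le2^{r-1}.
\end{equation}
Then $b\in\Theta a$.
\end{claim}

\begin{demo}
Call the points $b$ and $a_i$ {\it marked}. They all lie in $a+V_1$. Put $U=V\otimes\Q$ and $U_j=V_j\otimes\Q$. Choose projections $\rho_j:U\to U_{j+1}$ that preserve the flag. We construct polynomial maps
$$
p_j:U\to a+U_{j+1},\qquad0\le j\le r,
$$
such that $p_j(v)\in\Theta v$ for marked $v$, and $p_j$ modulo $U_{m+1}$ has degree at most $2^{m-1}$ for $1\le m\le r$. Then $a=p_r(b)\in\Theta b$.

Put $p_0(v)=a+\rho_0(v-a)$. Suppose that $p_{j-1}$ is given. On the subgroup of those $h\in\Theta$ that fix $a$ modulo $V_j$, the function $\delta(h)=ha-a\in V_j/V_{j+1}$ is a homomorphism. Put
$$
c(v)=p_{j-1}(v)-a\in U_j/U_{j+1}.
$$
Each $c(a_i)$ lies in the image of $\delta$. Since $\deg c\le2^{j-1}$, \eqref{mom} gives $c(b)=\sum_iu_ic(a_i)$.

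So the values of $c$ at the marked points span a subgroup with a basis of the form $\delta(h_1),\dotsc,\delta(h_n)$. Extend the coordinates in this basis to linear forms on $U_j/U_{j+1}$, and compose them with $c$. We get polynomials $t_1,\dotsc,t_n$ of degree at most $2^{j-1}$ that are integral at the marked points. Put
$$
\tilde p(v)=h_1^{-t_1(v)}\dotsm h_n^{-t_n(v)}\,p_{j-1}(v),
\qquad\text{where}\quad
h^t=\sum_{s\ge0}\binom ts(h-1)^s .
$$
For marked $v$, we have $\tilde p(v)\in\Theta v\cap(a+V_{j+1})$. Put $p_j=a+\rho_j(\tilde p-a)$. It remains to estimate the degree of $\tilde p$ modulo $U_{m+1}$.

The difference $\tilde p-p_{j-1}$ is a sum of terms
$$
q(v)\,Ta\qquad\text{and}\qquad q(v)\,T(p_{j-1}(v)-a),
$$
where $T$ is a product of $s\ge1$ operators $h_l-1$ and $\deg q\le s2^{j-1}$.

A term of the first kind lies in $U_{j+s-1}$. If it is nonzero modulo $U_{m+1}$, then $j+s-1\le m$, and its degree is at most $2^{s-1}2^{j-1}\le2^{m-1}$.

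A term of the second kind lies in $U_{j+s}$, so we may assume $j\le m-s$. Modulo $U_{m+1}$, it involves $p_{j-1}$ only modulo $U_{m-s+1}$. So its degree is at most
$$
s2^{j-1}+2^{m-s-1}\le(s+1)2^{m-s-1}\le2^{m-1}.\qed
$$
\end{demo}


\head{\S~8. Similarity and congruence}

Congruence does not depend on the free model $G$, and it is preserved by maps of the target. The map $\W G\to\W(G/\gamma_{r+1}G)$ is a fibration. So two classes are $r$-congruent exactly when they have twisting functions that agree modulo $\gamma_{r+1}G$.

We will also use the following remark.
\begin{itemize}
\item[(C)] Let $Y\simeq\W N$, where the simplicial group $N$ is nilpotent of class at most $r$. Then $r$-congruent maps to $Y$ are homotopic.
\end{itemize}
Indeed, a weak equivalence $G\to N$ factors through $G/\gamma_{r+1}G$.

\begin{claim}[8.1. Theorem.]
Let $r\ge1$. If $a\cng rb$, then $a\simi rb$. If $a\simi{2^{r-1}}b$, then $a\cng rb$.
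\end{claim}

\begin{demo}
If $\tau$ and $\tau'$ agree modulo $\gamma_{r+1}G$, then $\tau'-\tau\in I^{r+1}$. So the first assertion follows from Corollary~6.3.

Let $b-\sum_iu_ia_i$ be $2^{r-1}$-null, with all $a_i$ homotopic to $a$. Lemma~3.1 gives a model of $X$ and twisting functions $\tau'$ and $\tau_i$ such that $\tau'-\sum_iu_i\tau_i$ vanishes on any $2^{r-1}$ simplices. The $\tau_i$ lie in one orbit $\Theta\cdot\tau$. Put
$$
V_j=\bigoplus_xI(G_{\dim x-1})^j\big/I(G_{\dim x-1})^{r+1},\qquad V=V_0 .
$$
Each element of $C$ defines a point of $V$, and \eqref{gauge} defines an action on $V$ as in \S~7. A component of the $s$th tensor power of such a point involves at most $s$ simplices. So \eqref{mom} holds for $\tau'$ and the $\tau_i$.

By Lemma~7.1, $\tau'$ and some $\theta\cdot\tau$ define the same point of $V$. By the Magnus--Witt theorem, they agree modulo $\gamma_{r+1}G$.\qed
\end{demo}

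\begin{claim}[8.2. Corollary.]
If $Y$ is simply connected and $\dim X\le m$, then $2^{2^m}$-similar maps $X\to Y$ are homotopic.
\end{claim}

\begin{demo}
The maps are $r$-congruent for $r=2^m+1$. For a connected free simplicial group $G$, Curtis's theorem \cite{Cur} gives $\pi_n(\gamma_sG)=0$ for $n\le\log_2s$. So the fibre of $\W G\to\W(G/\gamma_{r+1}G)$ is $(m+1)$-connected.\qed
\end{demo}

Finite-order invariants admit no such bound, as \cite[\S~11]{sim} shows.


\head{\S~9. A homogeneous hypersurface}

A {\it flag of length $k$\/} in a vector space is a chain $V=V_1\supseteq\dotsb\supseteq V_{k+1}=0$. Call an affine map $g$ {\it triangular\/} if its linear part $\dot g$ satisfies $(\dot g-1)V_j\subseteq V_{j+1}$. Triangular maps form a nilpotent group of class at most $k$.

\begin{claim}[9.1. Lemma.]
Let $k\ge1$ and $D=2^{k-1}$. There are a finite-dimensional rational vector space $V$ with a flag of length $k$, vectors $e\in V$ and $z\in V_k$, a polynomial $F:V\to\Q$, and a polynomial family $g(t)$ of triangular maps of $V$ such that $F(0)=0$, $g(0)$ is the identity, and
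$$
F\circ g(t)=F,\qquad F(v+sz)=F(v)+s,\qquad g(t)(0)=te+t^Dz .
$$
Consequently, $F(te)=-t^D$.
\end{claim}

\begin{demo}
We use induction on $k$. We also construct a linear operator $E$ that preserves the flag and satisfies
$$
dF_v(Ev)=DF(v),\qquad Ez=Dz .
$$
For $k=1$, let $V$ have the basis $e,z$. Put $F(te+sz)=s-t$ and $E=1$, and let $g(t)$ be the translation by $t(e+z)$.

Given the data for $k$, put $V_0=V$ and
\begin{gather*}
V'=V\oplus V,\qquad V'_j=V_j\oplus V_{j-1},\qquad e'=(e,0),\qquad z'=(0,z),\\
F'(v,w)=dF_v(w)-F(v)^2,\qquad E'(v,w)=(Ev,\ Ew+Dw).
\end{gather*}
Since $dF_v(z)=1$, adding $sz'$ increases $F'$ by $s$. Differentiating the identity for $E$ in the direction $w$, we find that the derivative of $F'$ along $E'$ is $2DF'$. Clearly, $E'z'=2Dz'$.

The maps
$$
\hat g(t)(v,w)=(g(t)(v),\ \dot g(t)w),
\qquad
\phi_u(v,w)=\Big(v+uz,\ w+\frac{2u}DEv+u^2z\Big)
$$
are triangular. The first preserves $F'$ because $g(t)$ preserves $F$. The second does because $dF_{v+uz}=dF_v$, so that
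$$
F'(\phi_u(v,w))=dF_v(w)+2uF(v)+u^2-(F(v)+u)^2=F'(v,w).
$$
Put $g'(t)=\hat g(t)\circ\phi_{-t^D}$. Since $\dot g(t)z=z$, this map acts by
$$
0\mapsto(-t^Dz,\ t^{2D}z)\mapsto(te,\ t^{2D}z)=te'+t^{2D}z'.\qed
$$
\end{demo}


\head{\S~10. Free loops}

Let $X$ be a circle with a disjoint basepoint. Then $[X,Y]$ is the set of conjugacy classes in $\pi_1(Y)$.

\begin{claim}[10.1. Theorem.]
For every $r\ge1$, there are a space $Y$ and maps $a,b:X\to Y$ that are $(2^{r-1}-1)$-similar but not $r$-congruent.
\end{claim}

\begin{demo}
Any two maps are $0$-similar, which settles the case $r=1$. For $r=2$, take the constant loop and the commutator in $S^1\vee S^1$. They are $1$-congruent, hence $1$-similar, and are not $2$-congruent.

Let $r\ge3$. Apply Lemma~9.1 with $k=r-1$, so that $D\ge2$ and $2D=2^{r-1}$. Let $U$ be the group generated by the $g(t)$, $t\in\Q$. It acts linearly on $\Q\oplus V$ by $g(1,v)=(1,g(v))$. The group
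$$
\pi=(\Q\oplus V)\rtimes U
$$
consists of triangular maps for a flag of length $r$, so it has class at most $r$. Put $Y=K(\pi,1)$ and $a=(1,0)\in\pi$.

All conjugates of $a$ have the form $(1,v)$ with $F(v)=0$. So, for $n\ne0$, the element $b=(1,nz)$ is not conjugate to $a$. By (C), the corresponding maps are not $r$-congruent. We will choose $n$ so that they are $(2D-1)$-similar.

In the smallest model of $X$, we have $Z=C=G_0$. The element $(0,e+z)$ is the commutator of $g(1)$ and $a$. Lift $a$, $(0,e+z)$, and $(0,z)$ to elements $\alpha\in G_0$, $\xi\in\gamma_2G_0$, and $\zeta\in G_0$. Put
$$
\tau(t,s)=\alpha\,\xi^t\zeta^s,\qquad t,s\in\Z .
$$
If $s+t=t^D$, then $\tau(t,s)$ projects to $(1,g(t)(0))$, a conjugate of $a$.

Identify $\<\Z^2\>$ with the ring $\Z[T^{\pm1},S^{\pm1}]$. Let $M$ be its quotient by the products $(T-1)^i(S-1)^j$ with $2i+j\ge2D$. Since $\xi-1\in I^2$, the function $\tau$ induces an additive map $M\to\<C\>/I^{2D}$.

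The group $M$ has finite rank. The rational linear forms on it are spanned by the functions $\binom ti\binom sj$ with $2i+j<2D$, so they are polynomials of degree less than $D$ in $t$. No nonzero such polynomial is divisible by $s+t-t^D$. Hence the integer points of the curve $s+t=t^D$ span a subgroup of finite index $q$ in $M$.

Let $n>0$ be the order of the unit $S$ in the finite ring $M/qM$. The point $(0,0)$ is on the curve, so $(0,n)$ lies in this subgroup. Corollary~6.3 now gives the required similarity.\qed
\end{demo}


\head{\S~11. Maps of a torus}

Fix $D\ge1$. Consider the simplicial sets
$$
X=(S^1)^D,\qquad Y_0=(S^1\vee S^1)^D .
$$
For $J\subseteq\{1,\dotsc,D\}$, let $\ell_J:X\to Y_0$ be the product of $D$ loops, of which the $i$th is the commutator of the two circles if $i\in J$ and is constant otherwise.

\begin{claim}[11.1. Lemma.]
Let $G$ be the loop group of $Y_0$. There are $\tau_J\in Z$ such that $[\tau_J]=[\ell_J]$ and $\sum_J(-1)^{|J|}\tau_J\in I^{D+1}$.
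\end{claim}

\begin{demo}
{\it Step 1: the target.}
Collapsing one of the $2D$ circles $c$ induces an endomorphism $p_c$ of $G$. These are commuting idempotents. Let $\Lambda$ be a set of circles and $M$ be a group on which the $p_c$ act. Let $M[\Lambda]$ consist of the elements annihilated by $p_c$ for $c\in\Lambda$ and fixed by $p_c$ for $c\notin\Lambda$. This operation is a composition of taking kernels and images of idempotents. So it is exact and commutes with homotopy groups.

Let $\Lambda_J$ be the set of circles in the factors indexed by $J$. We claim that
\begin{equation}\label{conn}
\pi_{n-2}\big((\gamma_{n+1}G)[\Lambda_J]\big)=0,\qquad n=|J|\ge2 .
\end{equation}
The group $G[\Lambda_J]$ is contractible, because $Y_0$ is aspherical and $\pi_1(Y_0)[\Lambda_J]=1$. So it suffices to show that $(\gamma_sG/\gamma_{s+1}G)[\Lambda_J]$ has no homotopy below dimension $n$ when $s\le n$.

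The abelianization $A$ of $G$ is the sum of the groups $A[\Lambda]$, $\Lambda\ne\varnothing$. Since $\pi_m(A)=H_{m+1}(Y_0)$, the group $A[\Lambda]$ has no homotopy below dimension $|\Lambda|-1$. The group $(\gamma_sG/\gamma_{s+1}G)[\Lambda_J]$ is a sum of multihomogeneous components of the free Lie ring on $A$. Each component involves distinct summands $A[\Lambda_1],\dotsc,A[\Lambda_t]$, where $t\le s$ and $\Lambda_1\cup\dotsb\cup\Lambda_t=\Lambda_J$. It is a functor of these summands and vanishes when any one of them does.

Functors preserve simplicial homotopies \cite{DP}. So we may replace $A[\Lambda_l]$ by a homotopy equivalent group that is zero below dimension $|\Lambda_l|-1$. By the Eilenberg--Zilber theorem, the component has no homotopy below dimension
$$
\sum_l(|\Lambda_l|-1)\ge2n-s\ge n .
$$
This proves \eqref{conn}.

\smallskip\noindent{\it Step 2: the source.}
The torus has one cell for each $J$. By Kan's correspondence between cells and generators \cite{Kan}, it has a free model $H$ with one generator $y_J$ of dimension $|J|-1$ for each $J\ne\varnothing$. The generators $y_{J'}$, $J'\subseteq J$, span a model of the subtorus $(S^1)^J$. For $|J|\ge2$, all faces of $y_J$ are trivial except $d_0y_J=c_J$. The latter is any cycle, in the subgroup spanned by the $y_{J'}$ with $J'\subsetneq J$, that represents the attaching map of the cell.

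We choose these cycles by induction on $|J|$ so that the following rule defines an endomorphism $p_i$ of $H$: annihilate the $y_J$ with $i\in J$ and fix the other generators. For this we need $p_i(c_J)=1$ for $i\in J$. If $|J|=2$, take the commutator. If $|J|>2$, take any $c_J$ and replace it by $c_J\,p_i(c_J)^{-1}$ successively for all $i\in J$. This does not change its class, since $p_i(c_J)$ is a cycle of positive dimension in the model of an aspherical subtorus.

\smallskip\noindent{\it Step 3: the map.}
We construct $\phi:H\to G$ with
$$
\phi(y_J)\in(\gamma_{|J|+1}G)[\Lambda_J].
$$
Send $y_{\{i\}}$ to the commutator of the circles of the $i$th factor. Let $|J|\ge2$, and suppose that $\phi$ is defined for the proper subsets of $J$. There we have $p_c\phi=\phi p_i$ for both circles $c$ of the $i$th factor. So $\phi(c_J)\in G[\Lambda_J]$.

Since $p_i(c_J)=1$ for $i\in J$, every monomial in the Magnus expansion of $c_J-1$ involves generators whose indices cover $J$. Such a monomial is sent into $I(G)^{|J|+1}$. Hence $\phi(c_J)\in\gamma_{|J|+1}G$. By \eqref{conn}, a suitable $\phi(y_J)$ exists.

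\smallskip\noindent{\it Step 4: the sum.}
Let $\phi_J$ be the composition of $\phi$ with all the $p_i$, $i\notin J$. It represents $\ell_J$, because $Y_0$ is aspherical. Let $\eta_J\in C_H$ have the coordinate $\phi(y_J)$ at $y_J$ and $1$ elsewhere. These elements commute, and $\phi_J=\prod_{J'\subseteq J}\eta_{J'}$. By inclusion and exclusion,
$$
\sum_J(-1)^{D-|J|}\phi_J=\sum_{\mathcal U}\ \prod_{J\in\mathcal U}(\eta_J-1),
$$
where $\mathcal U$ runs over the covers of $\{1,\dotsc,D\}$ by nonempty subsets. Each product lies in $I(C_H)^{D+1}$. It remains to apply Lemma~2.1.\qed
\end{demo}

\begin{claim}[11.2. Theorem.]
Let $r\ge1$ and $D=2^{r-1}$. There are a space $Y$ and a map $b:(S^1)^D\to Y$ that is $D$-similar to the constant map but does not lift to the classifying space of the $(r+2)$th term of the lower central series of the loop group of $Y$.
\end{claim}

\begin{demo}
Apply Lemma~9.1 with $k=r$. Let $L_1,\dotsc,L_D$ be copies of the reduced rational linearization of $S^1$; each is a $K(\Q,1)$. Form the simplicial commutative ring $\bigotimes_i(\Q\oplus L_i)$ with $L_i^2=0$, and let $R$ be its augmentation ideal. The projections of the torus to its factors give simplicial maps $\beta_i:X\to L_i\subseteq R$. Put $\beta_J=\sum_{i\in J}\beta_i$.

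Let $U$ be the simplicial group generated by the affine maps $g(t)$, $t\in R$, with coefficients in $\Q\oplus R$. It has class at most $r$. It acts on $V\otimes R$ and preserves the map $F:V\otimes R\to R$. The group $U'=U\times\Z^D$ acts on $M=(V\otimes R)^{\oplus(D+1)}$ by
$$
(g,n)\cdot(v_0,v_1,\dotsc,v_D)=\Big(g\big(v_0+\textstyle\sum_in_iv_i\big),\ \dot gv_1,\dotsc,\dot gv_D\Big).
$$
This action is triangular for the flag $M_j=(V_{j-1}\oplus V_j^{\oplus D})\otimes R$ of length $r+1$, where $V_0=V$. Let $Y$ be the homotopy quotient of $M$ by $U'$. Let $b_J:X\to Y$ be the composition of
$$
(e\otimes\beta_J,0,\dotsc,0):X\to M
$$
with the inclusion of the fibre $M\to Y$. Put $b=b_{\{1,\dotsc,D\}}$.

\smallskip\noindent{\it The classes of the $b_J$.}
Consider the fibre sequence $U'\to M\to Y$. It shows that $b_J$ is null-homotopic if and only if the above map $X\to M$ factors, up to homotopy, through the orbit map of the point $0$.

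If $|J|<D$, then $\beta_J^D=0$. So $g(\beta_J)(0)=e\otimes\beta_J$, and $b_J$ is null-homotopic. On the other hand, the map $F(v_0):M\to R$ vanishes on the orbit of $0$. For $|J|=D$, we have
$$
F(e\otimes\beta_J)=-\beta_J^D=-D!\,\beta_1\dotsm\beta_D .
$$
This map takes values in the summand $L_1\otimes\dotsb\otimes L_D$ of $R$, which is a $K(\Q,D)$. It represents a nonzero multiple of the fundamental class of the torus. So $b$ is not null-homotopic.

\smallskip\noindent{\it The map $b$ does not lift.}
Let $M'$ be the space of based paths in $M$. The endpoint map $M'\to M$ is onto, because $M$ is connected. The group $U'$ acts on $M'$ through the linear parts of its elements. Let $N\subseteq M'\rtimes U'$ consist of the pairs $(w,u)$ such that $w$ ends at $u\cdot0$.

The group $N$ acts on $M'$ by maps that are triangular for a flag of length $r+1$. This action and the projection to $U'$ are jointly faithful. So $N$ has class at most $r+1$. The kernel of the surjection $N\to U'$ acts freely on $M'$ with the quotient $M$. Since $M'$ is contractible, $Y\simeq\W N$. By (C), $b$ is not $(r+1)$-congruent to the constant map.

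\smallskip\noindent{\it The map $b$ is $D$-similar to the constant map.}
For each $i$, take the copies of $e\otimes L_i$ in the $0$th and $i$th summands of $M$. The sum of all of them is invariant under $\Z^D$. Its homotopy quotient by $\Z^D$ maps to $Y$. This quotient is a product of $D$ aspherical spaces with the fundamental group $\Q^2\rtimes\Z$, where $n\cdot(x,y)=(x+ny,y)$. The loop $e\otimes\beta_i$ represents the element $(1,0)$ of the $i$th group, which is a commutator.

Hence there is a map $h:Y_0\to Y$ with $[h\ell_J]=[b_J]$ for all $J$. Realize $h$ by a homomorphism of free models and apply it to the twisting functions of Lemma~11.1. We get an element of $I^{D+1}$ in which one term has the class $[b]$ and the coefficient $\pm1$, and all other terms have the constant class. Corollary~6.3 completes the proof.\qed
\end{demo}

In Theorems 10.1 and 11.2, the space $Y$ can be taken compact. It suffices to pass to a finite connected subcomplex containing the maps and homotopies that establish the similarity.

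\medskip\noindent{\it Moral.}
For arbitrary pairs of maps, $N$-similarity ($N\ge1$) guarantees $r$-congruence exactly when $N\ge2^{r-1}$. When one of the maps is constant and $r\ge2$, the least sufficient $N$ satisfies
$$
2^{r-2}<N\le2^{r-1}.
$$
Thus the conjecture of \cite{sim}, read literally, holds for $r\le2$ and fails for all $r\ge4$, by an exponential margin. We do not determine this least $N$ exactly; in particular, our examples do not cover the literal statement for $r=3$.


\end{document}
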